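\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Cy}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\Hn}{\mathscr{H}^n}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{seclem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Local regularity for mean curvature flow\\ without area bounds, in any co-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

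\begin{document}
\maketitle

\begin{abstract}
We study Brakke flows of any dimension and co-dimension that lie in a slab around a plane.
We show that the number of sheets over one small ball, counted for a short time,
bounds the area at all later times with the Euclidean growth rate.
No initial bound on the area or on the slope is needed.
As a result, the area hypothesis in Brakke's regularity theorem can be replaced by counting:
a unit regular flow with fewer than two sheets on average over one ball
is empty or a smooth graph over a whole cone in space-time.
We deduce a gradient estimate for graphs of small height,
a theorem on almost graphical initial data in higher co-dimension,
and a parabolic version of the theorem of Colding and Minicozzi
on the volume growth of confined minimal submanifolds.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Overview}

\paragraph{Setting}
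Fix $n,k\geq 1$. We write points of $\R^{n+k}$ as $x=(\hat x,\tilde x)\in\R^n\times\R^k$
and set $\Cy(\hat a,r):=\B^n(\hat a,r)\times\R^k$.
Let $(\mu_t)_{t\in[0,\tau)}$ be an $n$-dimensional integral Brakke flow in $\Cy(0,\rho)$,
where $\rho\in(0,\infty]$.
The main example is the area measure of a smooth mean curvature flow $(M_t)$.
The flow has \emph{height at most $\gamma$} if $|\tilde x|\leq\gamma$ on its support.

Let $N(t,\hat x)$ be the number of points of the flow that lie above $\hat x$ at time $t$,
counted with multiplicity. The \emph{mean number of sheets} is
\begin{align*}
\NN(t_0,\hat a,r):=\frac{1}{\omega_nr^{n+2}}
\int_{t_0}^{t_0+r^2}\int_{\B^n(\hat a,r)}N(t,\hat x)\,d\hat x\,dt .
\end{align*}
It is bounded by the time average of the area ratio, but it can be far smaller.
For a flow of graphs it equals one, however steep the graphs are.

\paragraph{Problem 1}
Suppose we know $\NN(0,\hat a,r)$ for a single ball, whose radius may be as small
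as a fixed multiple of $\gamma$. Over the rest of the plane the flow is arbitrary.
Does this bound the area at later times, and on large sets?

\paragraph{Problem 2}
Suppose in addition that $\NN(0,\hat a,r)$ is less than two.
Does the flow become a smooth graph, and how quickly?

\paragraph{History and known results}
Brakke's regularity theorem \cite{brakke} has two hypotheses:
the flow is close to a plane, and its area is less than that of two discs.
An upper bound on the area is also assumed in the versions of Kasai and Tonegawa \cite{kt},
Lahiri \cite{lahiri16}, and De Philippis, Gasparetto and Schulze \cite{dgs}.
In White's theorem \cite{white05} it takes the form of a bound on Gaussian density ratios.
The pseudolocality theorem of Ilmanen, Neves and Schulze \cite[1.5]{ins}
gets this bound from a small Lipschitz constant.

For $k=1$, Lahiri \cite{lahiri15} showed that a flow in a thin slab becomes graphical,
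provided it starts as a Lipschitz graph outside a thin strip carrying little area.
He asked for a version in higher co-dimension.
His proof rests on the interior estimates of Ecker and Huisken \cite{eh}.
For $k>1$ such estimates are known under restrictions on the slope, see Wang \cite{wang},
and the cone of Lawson and Osserman \cite{lo} shows that they fail in general.

The closest earlier results concern minimal submanifolds.
White \cite{white16} proved that the set where area blows up obeys a maximum principle.
He deduced that minimal submanifolds which converge as sets to a connected smooth submanifold,
with multiplicity one somewhere, converge smoothly everywhere.
Colding and Minicozzi \cite{cm} proved volume doubling for stationary varifolds in a thin slab,
and Euclidean volume growth for submanifolds whose height grows sublinearly.
Savin \cite{savin} proved that viscosity solutions of the minimal surface system
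with small height are smooth.

\paragraph{Results of the present article}
We solve both problems for all $n$ and $k$. The answer to Problem 1 is the following.

\begin{mthm}\label{main1}
There is a $C=C(n)$ with the following property.
Let $(\mu_t)_{t\in[0,\tau)}$ be a Brakke flow in $\R^{n+k}$ of height at most $\gamma$,
and let $r\geq C\gamma$. Then
\begin{align*}
\mu_t\big(\Cy(0,\sqrt t)\big)\leq C\,\NN(0,0,r)\,t^{n/2}
\qquad\text{for all } t\in[r^2,\tau).
\end{align*}
Theorem \ref{areathm} is a local version, in which the height may grow sublinearly.
\end{mthm}

\begin{remark}
\begin{enumerate}
\item The estimate does not depend on $\mu_0$, and the exponent $n/2$ is optimal.
\item The radius $r$ has to be at least of order $\gamma$.
For $n\geq3$ the catenoid lies in a slab and has no points above a ball of that size.
\item Some waiting time is necessary when $k\geq 2$.
If $N$ is bounded, the area is bounded at all times after $\gamma^2/2$,
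and there is no such bound before $\gamma^2/2$.
See Corollary \ref{delay} and Example \ref{helix}.
\item For ancient flows we obtain a criterion for finite entropy,
see Theorem \ref{ancient}. For static flows it gives the Euclidean volume growth of \cite{cm}.
\end{enumerate}
\end{remark}

The answer to Problem 2 holds for unit regular flows.
This class contains all smooth flows, and the flows through singularities
constructed by elliptic regularisation.

\begin{mthm}\label{main2}
For each $\delta\in(0,\frac12]$ there is a $\Lambda=\Lambda(n,k,\delta)$ with the following property.
Let $(\mu_t)_{t\in[0,\tau)}$ be a unit regular Brakke flow in $\Cy(0,\rho)$ of height at most $\gamma$.
Let $r\geq\Lambda\gamma$, $r^2<\tau$, $|\hat a|\leq\rho-\Lambda r$ and suppose
\begin{align*}
\NN(0,\hat a,r)\leq 2-\delta .
\end{align*}
Then the part of the flow above
\begin{align}\label{cone}
K:=\big\{(t,\hat x):\ r^2+r|\hat x-\hat a|<t<\tau,\ \ |\hat x|<\rho-\Lambda r\big\}
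\end{align}
is empty or is the graph of a smooth function $g:K\to\R^k$ with $|Dg|\leq\delta$.
Theorem \ref{sheetthm} is a version for any number of sheets.
\end{mthm}

\begin{remark}
\begin{enumerate}
\item For $r=\Lambda\gamma$ the graphical region spreads with speed of order $1/\gamma$.
This order is optimal, as a plane next to a grim reaper cylinder shows.
Two parallel planes show that the number $2$ is optimal.
\item A flow of graphs satisfies the hypothesis automatically.
This gives a gradient estimate and a Liouville theorem with no condition on the slope,
see Corollary \ref{graphcor}.
\item Corollary \ref{initialcor} is a version of Lahiri's theorem in every co-dimension.
It only asks that $M_0$ lies in a thin slab and is a graph with area ratio below $3$
over one small ball.
\item For $k>1$ we do not know whether this bound on the area ratio
can be replaced by an arbitrary Lipschitz bound on $M_0$.
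That case of Lahiri's question is not settled here.
\end{enumerate}
\end{remark}

\paragraph{Outline of the proof of Theorem \ref{main1}}
Counting sheets only misses area whose tangent planes are steep.
On steep planes the function $|\tilde x|^2$ is strictly subharmonic.
This gives a test function that vanishes at time zero
and whose integral grows at a rate controlled by $N$.
It yields an area bound over one small ball.
We then build a second test function, a cut-off \emph{forward} heat kernel of the plane,
corrected by a multiple of $|\tilde x|^2$ in the exponent.
It is a subsolution for every possible tangent plane,
so its support can expand into regions of uncontrolled area.
The loss caused by the corrections is integrable in time, which gives the exponent $n/2$.
Expanding subsolutions are familiar from Krylov and Safonov \cite{ks}.
Absorbing tilt by means of the height is also the mechanism in \cite{cm}.

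\paragraph{Outline of the proof of Theorem \ref{main2}}
By the area estimate, flows whose heights tend to zero converge for all positive times.
The limit is a plane with a non-increasing integer multiplicity.
Hence a bound below $Q+1$ over one ball improves, after time $r^2$,
to a bound close to $Q$ over all neighbouring balls.
Because of this improvement the step can be repeated without loss.
For $Q=1$ White's theorem applies.

\paragraph{Organisation of the paper}
Section \ref{notation} fixes the notation.
The two test functions are treated in sections \ref{count} and \ref{spread},
and ancient flows in section \ref{ancientsec}.
Section \ref{tools} lists the regularity results we quote.
We prove Theorem \ref{main2} in section \ref{become}
and apply it to graphs in section \ref{graphs}.

\subsection{Notation and definitions}\label{notation}
Let $\omega_n$ be the volume of $\B^n(0,1)$, let $P:=\R^n\times\{0\}$
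and $a_+:=\max\{a,0\}$.
The constants $C$ and $c$ may change from line to line.

\paragraph{Planes}
We identify an $n$-dimensional subspace $S\subset\R^{n+k}$ with the orthogonal projection onto it.
Let $\sigma_1,\dots,\sigma_n\in[0,1]$ be the eigenvalues of the quadratic form
$v\mapsto|\tilde v|^2$ on $S$.
The tilt of $S$ and the Jacobian of the projection $S\to P$ are
\begin{align*}
E:=\sum_i\sigma_i,\qquad J:=\prod_i\sqrt{1-\sigma_i}.
\end{align*}
Since $\prod_i(1-\sigma_i)\geq1-\sum_i\sigma_i$, we have
\begin{align}\label{jac}
1-E\leq J\leq 1 .
\end{align}
Moreover $E=\sum_{j>n}|S\mathbf e_j|^2=\sum_{i\leq n}|S^\perp\mathbf e_i|^2$.
So for $\xi\in P$ and $\zeta\in P^\perp$
\begin{align}
\label{proj}
|S\xi|^2&\geq(1-E)|\xi|^2, & |S\zeta|^2&\leq E|\zeta|^2,\\
\label{traces}
\operatorname{div}_SD|\hat x|^2&=2(n-E), & \operatorname{div}_SD|\tilde x|^2&=2E .
\end{align}
We set $\PP_S\phi:=\partial_t\phi-\operatorname{div}_SD\phi$.
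For $\Theta\in C^2(\R)$ the chain rule reads
\begin{align}\label{chain}
\PP_S\Theta(v)=\Theta'(v)\,\PP_Sv-\Theta''(v)\,|SDv|^2 .
\end{align}

\paragraph{Brakke flows}
All Brakke flows in this article are integral.
A Brakke flow in an open set $U$ is a family of Radon measures $(\mu_t)_{t\in[0,\tau)}$ on $U$
with the following two properties.
For almost every $t$, $\mu_t$ is the weight of an integral $n$-varifold
whose first variation is given by a mean curvature vector $\mathbf H$,
locally square integrable in space-time.
For all $t_1<t_2$ and all non-negative $\phi\in C^2_c([t_1,t_2]\times U)$
\begin{align}\label{brakkeineq}
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\int_{t_1}^{t_2}\!\!\int
\big(\partial_t\phi+\mathbf H\cdot D\phi-|\mathbf H|^2\phi\big)\,d\mu_t\,dt ,
\end{align}
where $\mu_t(\phi):=\int\phi(t,\cdot)\,d\mu_t$.

Let $\MM$ be the closure of $\bigcup_t\{t\}\times\spt\mu_t$ in $[0,\tau)\times U$,
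and let $M_t$ be its slice at time $t$.
With $S$ the approximate tangent plane, \eqref{brakkeineq} implies
\begin{align}\label{test}
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\int_{t_1}^{t_2}\!\!\int\PP_S\phi\,d\mu_t\,dt .
\end{align}
After multiplying by a cut-off function, this holds for all non-negative
$\phi\in C^2([t_1,t_2]\times U)$ such that $\MM\cap\spt\phi$ is compact.

We define $N(t,\hat x)$ as the sum of the multiplicities of $\mu_t$ above $\hat x$.
By the area formula, for almost every $t$ and every Borel set $A\subset\B^n(0,\rho)$
\begin{align}\label{areaformula}
\int_AN(t,\hat x)\,d\hat x=\int_{A\times\R^k}J\,d\mu_t .
\end{align}

A \emph{smooth flow} is a properly embedded smooth mean curvature flow with multiplicity one.
A Brakke flow is \emph{unit regular} if it is a smooth flow in a space-time neighbourhood
of every point with $t>0$ and Gaussian density one, see \cite{sw}.
The backward heat kernel is
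\begin{align*}
\Phi_{(t_0,x_0)}(t,x):=(4\pi(t_0-t))^{-n/2}\exp\Big(-\frac{|x-x_0|^2}{4(t_0-t)}\Big).
\end{align*}

\section{Area}
No constant in this section depends on $k$.

\subsection{From sheets to area}\label{count}

\begin{prop}\label{countprop}
Let $\sigma\in(0,\frac1n)$, $T\in(0,\tau)$ and $\rho>R:=\sqrt{2T/\sigma}$.
Let $(\mu_t)_{t\in[0,\tau)}$ be a Brakke flow in $\Cy(0,\rho)$
with $|\tilde x|\leq\gamma$ on $M_t$ for all $t\leq T$. Then
\begin{align*}
\int\big(2(1-n\sigma)T-\gamma^2-\sigma|\hat x|^2\big)_+^3\,d\mu_T
\leq 24\,T^2\int_0^T\!\!\int_{\B^n(0,R)}N\,d\hat x\,dt .
\end{align*}
\end{prop}

\begin{proof}
Set $d(t,x):=|\tilde x|^2-\gamma^2+2(1-n\sigma)t-\sigma|\hat x|^2$.
On $M_t$, $t\leq T$, we have $d\leq2t-\sigma|\hat x|^2$.
Hence $\phi:=d_+^3$ is admissible in \eqref{test},
it vanishes on $M_t\setminus\Cy(0,R)$, and $\mu_0(\phi)=0$.
By \eqref{traces} and \eqref{jac}, for every $S$
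\begin{align*}
\PP_Sd=2(1-n\sigma)-2E+2\sigma(n-E)\leq2(1-E)\leq2J .
\end{align*}
So \eqref{chain} gives $\PP_S\phi\leq6d_+^2J$.
On $M_t$ this is at most $24T^2J$, and it is zero outside $\Cy(0,R)$.
The claim follows from \eqref{test} and \eqref{areaformula}.
\end{proof}

\begin{cor}\label{delay}
Let $(\mu_t)_{t\in[0,\tau)}$ be a Brakke flow in $\R^{n+k}$ of height at most $\gamma$,
with $N\leq Q$ almost everywhere.
Then for all $T\in(\gamma^2/2,\tau)$ and $\hat a\in\R^n$
\begin{align*}
\mu_T\big(\Cy(\hat a,\gamma)\big)\leq C(n,T/\gamma^2)\,Q\,\gamma^n .
\end{align*}
\end{cor}

\begin{proof}
We may assume $\hat a=0$ and $\gamma=1$.
Use Proposition \ref{countprop} with $\sigma$ so small that $2(1-n\sigma)T>1+\sigma$.
\end{proof}

For $k\geq2$ the time $\gamma^2/2$ cannot be lowered.
A delay of this kind was found by Sobnack and Topping \cite{st} for plane curves,
where it is governed by the area under the curve.

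\begin{exmp}\label{helix}
For $j\in\mathbb N$ let $f$ solve $f'=-j^2f/(1+j^2f^2)$ with $f(0)=\gamma$. Then
\begin{align*}
u(t,\hat x):=f(t)\,(\cos jx_1,\sin jx_1)
\end{align*}
solves $\partial_tu=(1+|D_1u|^2)^{-1}D_1D_1u$.
So its graphs form a smooth flow in $\R^{n+2}$ of height at most $\gamma$ with $N\equiv1$.
As $(f^2)'\geq-2$, the area element is at least $j\sqrt{\gamma^2-2t}$ for $t<\gamma^2/2$.
This is unbounded in $j$.
\end{exmp}

\subsection{From one ball to all scales}\label{spread}
The case $\alpha=0$, $\rho=\infty$, $R=\sqrt t$ of the next result is Theorem \ref{main1}.

\begin{thm}\label{areathm}
For each $\alpha\in[0,1)$ there are $\epsilon\in(0,1)$ and $C\in(1,\infty)$,
depending only on $n$ and $\alpha$, with the following property.
Let $r>0$ and let $(\mu_t)_{t\in[0,\tau)}$ be a Brakke flow in $\Cy(0,\rho)$ with
\begin{align}\label{height}
|\tilde x|\leq\epsilon r\Big(1+\frac{t+|\hat x|^2}{r^2}\Big)^{\alpha/2}
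\qquad\text{for all }(t,x)\in\MM .
\end{align}
Let $T\in[r^2,\tau)$, set $L:=T(1+\log(T/r^2))$ and suppose $CL\leq\rho^2$.
Then for all $R\in(0,\sqrt L]$
\begin{align*}
\mu_T\big(\Cy(0,R)\big)\leq C\,\NN(0,0,r)\,T^{n/2}\exp\Big(\frac{R^2}{2T}\Big).
\end{align*}
\end{thm}

The proof rests on the following test function. We call its time variable $s$.

\begin{lem}\label{barrier}
For each $\alpha\in[0,1)$ there are $V_0\geq4$ and $\epsilon_1,c>0$,
depending only on $n$ and $\alpha$, and a non-negative $\phi\in C^2([1,\infty)\times\R^{n+k})$
with the following property.
At every point $(s,x)$ with $|\tilde x|\leq\epsilon_1(s+|\hat x|^2)^{\alpha/2}$, and for
$y:=|\hat x|^2/(4s)$:
\begin{enumerate}
\item $\PP_S\phi\leq0$ for every $n$-dimensional subspace $S$.
\item If $(s,x)\in\spt\phi$, then $y<3(V_0+\log s)$.
\item If $s=1$, then $\phi\leq e^{V_0+1}$.
\item If $y\leq1+\log s$, then $\phi\geq c\,s^{-n/2}e^{-y}$.
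\end{enumerate}
\end{lem}

\begin{proof}
\emph{Definition of $\phi$.} Set
\begin{align*}
m_0:=\frac n2+2,\qquad \theta:=\frac1{3m_0},\qquad
\eta:=\min\Big\{\frac\theta3,\frac{1-\alpha}2\Big\},
\end{align*}
and fix $V_0\geq\max\{4,m_0\}$ with $e^{\theta V_0/3}\geq2m_0$. For $s\geq1$ define
\begin{align*}
V:=V_0+\log s,\qquad a:=\frac{6V}s,\qquad \beta:=\frac1{2s^{1+\eta}},\qquad
m:=\frac{n+2}{2s}+2\beta .
\end{align*}
Note that $a'\leq0$ and $m\leq m_0/s$.
Let $\Theta(v):=e^v-1-v-v^2/2$ for $v\geq0$ and $\Theta(v):=0$ for $v<0$.
Then $\Theta\in C^2(\R)$, and for $v\geq0$
\begin{align}\label{theta}
\Theta'=\Theta+\frac{v^2}2,\qquad \Theta''=\Theta'+v,\qquad \Theta'\geq\frac{v^2}2e^{v/3}.
\end{align}
The last estimate is Jensen's inequality applied to $\Theta'=v^2\int_0^1(1-u)e^{uv}\,du$. We set
\begin{align*}
w:=a|\tilde x|^2,\qquad v:=V-y+w,\qquad
b(s):=\exp\Big(-\int_1^sm\Big),\qquad \phi:=b\,\Theta(v).
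\end{align*}

\emph{Statements 2 to 4.} Since $\eta<1-\alpha$, we can choose $\epsilon_1$ such that
\begin{align*}
6\epsilon_1^2Vs^{\alpha-1}\leq\frac{s^{-\eta}}{624\,V^2}\qquad\text{for all }s\geq1 .
\end{align*}
At the points under consideration $|\tilde x|^2\leq\epsilon_1^2s^\alpha(1+4y)$, and therefore
\begin{align*}
w\leq\frac{s^{-\eta}(1+4y)}{624\,V^2}\leq\frac18+\frac y2 .
\end{align*}
If $v\geq0$, this gives $y\leq2V+\frac14$, so $1+4y\leq13V$. Thus
\begin{align}\label{onsupport}
y<3V\quad\text{and}\quad w\leq\frac{s^{-\eta}}{48V}\qquad\text{wherever }v\geq0 .
\end{align}
This proves 2 and 3.
If $y\leq1+\log s$, then $v\geq3$, and hence $\Theta(v)\geq\frac12e^v\geq\frac12se^{-y}$.
As $b\geq e^{-1/\eta}s^{-n/2-1}$, this proves 4.

\emph{Statement 1.} We may assume $v>0$. By \eqref{traces} and $a'\leq0$
\begin{align*}
\PP_Sv\leq\frac{n+2}{2s}+\frac ys-2aE .
\end{align*}
Write $Dv=\xi+\zeta$ with $\xi\in P$ and $\zeta\in P^\perp$.
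Then $|\xi|^2=y/s$ and $|\zeta|^2=4aw$. By \eqref{proj} and Young's inequality
\begin{align*}
|SDv|^2\geq(1-E)\frac ys-4\sqrt{\frac{Eawy}s}
\geq(1-E)\frac ys-\frac{aE}2-\frac{8wy}s .
\end{align*}
By \eqref{onsupport} we have $y/s\leq a/2$ and $8wy/s\leq\beta$. Therefore
\begin{align*}
\PP_Sv-|SDv|^2\leq m-\beta-aE .
\end{align*}
Together with \eqref{chain} and \eqref{theta} this yields
\begin{align}\label{key}
\begin{split}
b^{-1}\PP_S\phi&=-m\Theta+\Theta'\big(\PP_Sv-|SDv|^2\big)-v|SDv|^2\\
&\leq\frac{mv^2}2-aE\,\Theta'-\beta\,\Theta'-v|SDv|^2 .
\end{split}
\end{align}
We show that one of the last three terms always cancels the first.

If $E\geq\frac14$, then $aE\geq V/s\geq m$, so $aE\,\Theta'\geq mv^2/2$.

If $v\geq\theta V$, then $\beta e^{v/3}\geq\frac1{2s}e^{\theta V_0/3}\geq m$,
so $\beta\,\Theta'\geq mv^2/2$.

Finally let $E<\frac14$ and $v<\theta V$. Then $y\geq V-v\geq V/2$.
Also $E|\zeta|^2\leq aw\leq1/(8s)$ by \eqref{onsupport}.
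So \eqref{proj} and $V\geq3$ give
\begin{align*}
|SDv|\geq|S\xi|-|S\zeta|\geq\frac{\sqrt{3V}-1}{\sqrt{8s}}\geq\sqrt{\frac V{6s}} .
\end{align*}
On the other hand $mv/2\leq m_0\theta V/(2s)=V/(6s)$. Hence $v|SDv|^2\geq mv^2/2$.

In each case the right hand side of \eqref{key} is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{areathm}]
We may assume $r=1$. Set $t_1:=1/(8n)$.
By \eqref{height} we have $|\tilde x|\leq2\epsilon$ on $M_t\cap\Cy(0,1)$ for $t\leq t_1$.
Let $4\epsilon^2\leq t_1/4$ and use Proposition \ref{countprop} in $\Cy(0,1)$,
at time $t_1$, with $\sigma=1/(2n)$ and $\gamma=2\epsilon$.
The integrand on its left hand side is at least $(t_1/2)^3$ on $\Cy(0,\frac14)$. Hence
\begin{align}\label{seed}
\mu_{t_1}\big(\Cy(0,\tfrac14)\big)\leq C\,\NN(0,0,1).
\end{align}

With $\phi$ and $V_0$ from Lemma \ref{barrier} define, for $t\in[t_1,T]$,
\begin{align*}
\ell:=(192V_0)^{-1/2},\qquad s:=1+\ell^{-2}(t-t_1),\qquad \psi(t,x):=\phi(s,x/\ell).
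\end{align*}
We have $1+t+|\hat x|^2\leq2(s+|\hat x/\ell|^2)$.
So for $\epsilon\leq\ell\epsilon_1/2$ the lemma applies to $(s,x/\ell)$ whenever $(t,x)\in\MM$.
In particular $\PP_S\psi\leq0$ on $\MM$.

The value $s_T$ of $s$ at $t=T$ satisfies $T/2\leq\ell^2s_T\leq2T$, and so $s_T\geq T$.
By statement 2, on $\MM\cap\spt\psi$ we have
\begin{align*}
|\hat x|^2<12\ell^2s(V_0+\log s)\leq12\ell^2s_T(V_0+\log s_T)\leq\tfrac12CL
\end{align*}
if $C$ is large. Thus $\psi$ is admissible in \eqref{test}.
At $t=t_1$ the first inequality says $|\hat x|<\frac14$.
So statement 3 and \eqref{seed} give
\begin{align*}
\mu_T(\psi)\leq\mu_{t_1}(\psi)\leq C\,\NN(0,0,1).
\end{align*}
For $x\in M_T\cap\Cy(0,R)$ we have
$|\hat x|^2/(4\ell^2s_T)\leq R^2/(2T)\leq1+\log s_T$.
By statement 4 we get $\psi(T,x)\geq cT^{-n/2}\exp(-R^2/(2T))$, which completes the proof.
\end{proof}

\subsection{Ancient flows}\label{ancientsec}
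We will use Ilmanen's compactness theorem \cite[7.1]{ilmanen}.
It says that a sequence of Brakke flows with locally uniformly bounded area
has a subsequence for which $\mu^j_t\to\mu_t$ for every $t$, where $(\mu_t)$ is a Brakke flow.
For almost every $t$ a further subsequence converges as varifolds,
with locally bounded first variation.
The limits that occur below are of the following simple form.

\begin{lem}\label{plane}
Let $(\mu_t)$ be a Brakke flow in $\R^{n+k}$ that is supported in $P$.
Then $\mu_{t_2}\leq\mu_{t_1}$ whenever $t_1<t_2$.
For almost every $t$ there is an integer $q(t)$ with $\mu_t=q(t)\,\Hn|_P$.
\end{lem}

\begin{proof}
For almost every $t$ the tangent plane is $P$ almost everywhere,
and $\mathbf H$ is perpendicular to it by \cite[5.8]{brakke}.
Vector fields $X$ with values in $P^\perp$ have $\operatorname{div}_PX=0$, so $\mathbf H=0$.
Testing with vector fields with values in $P$ now shows that the multiplicity is constant.
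The monotonicity follows from \eqref{brakkeineq}.
\end{proof}

The entropy $\lambda$ of a flow is the supremum of $\mu_t(\Phi_{(t_0,x_0)})$
over all $x_0$ and all $t<t_0$.

\begin{thm}\label{ancient}
For $\alpha\in[0,1)$ and $\Gamma>0$ there are $r=r(n,\alpha,\Gamma)$ and $C=C(n,\alpha)$
with the following property.
Let $(\mu_t)_{t<0}$ be a Brakke flow in $\R^{n+k}$
with $|\tilde x|\leq\Gamma(1+|\hat x|)^\alpha$ on its support. Then
\begin{align*}
\lambda\leq C\liminf_{t\to-\infty}\NN(t,0,r).
\end{align*}
If $\lambda$ is finite, then it is an integer,
and every tangent flow at $-\infty$ is the plane $P$ with multiplicity $\lambda$.
\end{thm}

\begin{proof}
Choose $r\geq1$ with $2\Gamma\leq\epsilon r^{1-\alpha}$.
Then \eqref{height} holds for every choice of the initial time.
Let $t_j\to-\infty$ realise the lower limit. Fix $x_0$ and $t<t_0$, and set
\begin{align*}
\varrho_j^2:=\frac{|t_j|}8,\qquad s_j:=t_0-\frac{\varrho_j^2}{2n},\qquad
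\varphi_j(s,x):=\Big(1-\frac{|x-x_0|^2+2n(s-t_0)}{\varrho_j^2}\Big)_+^3 .
\end{align*}
By the localised monotonicity formula (\cite{huisken}, \cite[Chapter 4]{ecker})
the function $s\mapsto\mu_s(\varphi_j\Phi_{(t_0,x_0)})$ is non-increasing.
At time $s_j$ the integrand is at most $C|t_j|^{-n/2}$.
It is supported in the closed ball of radius $\frac12|t_j|^{1/2}$ about $x_0$,
which lies in $\Cy(0,\sqrt{s_j-t_j})$ for large $j$.
So Theorem \ref{areathm} with initial time $t_j$ gives
\begin{align*}
\mu_t(\varphi_j\Phi_{(t_0,x_0)})\leq C\,\NN(t_j,0,r).
\end{align*}
Since $\varphi_j(t,\cdot)\to1$, Fatou's lemma proves the estimate.

Now let $\lambda<\infty$ and rescale parabolically by factors $R_j^{-1}\to0$.
A subsequence converges to a flow supported in $P$, to which Lemma \ref{plane} applies.
The area ratios are uniformly bounded, so Gaussian integrals converge.
Using the monotonicity formula we get, for almost every $t<0$ and every $(t_0,x_0)$,
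\begin{align*}
q(t)=\lim_{j\to\infty}\mu_{R_j^2t}(\Phi_{(t_0,x_0)})=\sup_s\mu_s(\Phi_{(t_0,x_0)}).
\end{align*}
Hence $q(t)=\lambda$.
\end{proof}

\begin{rem}
In contrast to the static case, lying in a slab does not force finite entropy.
Take grim reapers of widths $2^{-j}$, $j\in\mathbb N$, in disjoint strips inside one slab of $\R^2$,
with tips at $x_1=2^j\pi(t+j)$. Their union is a smooth ancient flow of infinite entropy.
\end{rem}

\section{Regularity}

\subsection{Local regularity}\label{tools}
We quote four results. Here the constants depend on $n$ and $k$.

The first is White's theorem, in the form given in \cite[2.1.8]{lahiri15}.
It applies to unit regular flows because such flows are smooth near points
of Gaussian density close to one, see \cite[Section 4]{sw}.

\begin{thm}[\cite{white05}]\label{white}
There are $C_0\in(1,\infty)$ and $d_0\in(0,1)$ with the following property.
Let $r_0>0$, $t_1+8r_0^2\leq t_0<\tau$ and $B:=\B^{n+k}(x_0,C_0\sqrt{t_0-t_1})$.
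Let $(\mu_t)_{t\in[t_1,\tau)}$ be a unit regular Brakke flow in $B$ with $x_0\in M_{t_0}$. Suppose
\begin{align*}
\int_B\Phi_{(s,x)}(t_1,\cdot)\,d\mu_{t_1}\leq1+d_0
\end{align*}
whenever $t_0-4r_0^2\leq s\leq t_0$ and $|x-x_0|<2r_0$.
Then the flow is smooth near $(t_0,x_0)$,
and its second fundamental form at that point is bounded by $C_0/r_0$.
\end{thm}

\begin{lem}[{\cite[A.4]{lahiri15}}]\label{multigraph}
Let $M^j$ be properly embedded submanifolds of $\Cy(0,6)$
with uniformly bounded second fundamental forms and with heights tending to zero.
Then for large $j$ the set $M^j\cap\Cy(0,3)$ is a finite, possibly empty,
disjoint union of graphs over $\B^n(0,3)$.
Their gradients tend to zero uniformly and their Hessians stay bounded.
\end{lem}

\begin{thm}[{\cite[3.3]{white09}}]\label{parity}
Suppose integral varifolds converge with locally bounded first variation,
and the associated flat chains mod $2$ have no boundary.
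Then these chains converge to the flat chain mod $2$ of the limit varifold.
\end{thm}

\begin{thm}[{\cite[1.5]{ins}, \cite[2.2.1]{lahiri15}}]\label{pseudo}
There is an $l_0\in(0,1)$ with the following property.
Set $Z_\varrho:=\B^n(\hat a,\varrho)\times\B^k(\tilde a,\varrho)$
and let $(M_t)_{t\in[0,\tau)}$ be a smooth flow in $Z_{2\varrho}$ with $a\in M_0$.
Suppose $M_0\cap Z_{2\varrho}$ is a graph over $\B^n(\hat a,2\varrho)$ with gradient at most $l_0$.
Then $M_t\cap Z_\varrho$ is a graph over $\B^n(\hat a,\varrho)$ for all $t<\min\{\tau,l_0\varrho^2\}$.
\end{thm}

\subsection{Become graphical}\label{become}
For a smooth flow of bounded height in $\Cy(0,\rho)$, the projection $M_t\to\B^n(0,\rho)$ is proper.
It therefore has a degree mod $2$, which does not depend on $t$.
We call the flow \emph{odd} if this degree is one.
This is the case as soon as $M_0$ is a graph over some ball.

The following result contains Theorem \ref{main2}.

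\begin{thm}\label{sheetthm}
For every integer $Q\geq0$ and every $\delta\in(0,\frac12]$ there is a
$\Lambda=\Lambda(n,k,Q,\delta)\geq4$ with the following property.
Let $(\mu_t)_{t\in[0,\tau)}$ be a Brakke flow in $\Cy(0,\rho)$ of height at most $\gamma$.
Let $r\geq\Lambda\gamma$, $r^2<\tau$ and $|\hat a|\leq\rho-\Lambda r$.
Suppose that at least one of the inequalities
\begin{align}
\label{hypa}\NN(0,\hat a,r)&\leq Q+1-\delta,\\
\label{hypb}\mu_0\big(\Cy(\hat a,r)\big)&\leq(Q+1-\delta)\,\omega_nr^n
\end{align}
holds. Define $K$ by \eqref{cone}. Then:
\begin{enumerate}
\item $\mu_t(\Cy(\hat x,r))\leq(Q+\delta)\,\omega_nr^n$ for all $(t,\hat x)\in K$.
\item Let $Q=1$ and let the flow be unit regular.
Then the part of the flow above $K$ is empty, or it is the graph, with multiplicity one,
of a smooth $g:K\to\R^k$ with $|Dg|\leq\delta$ and $|D^2g|\leq\Lambda/r$.
\item Let $Q=2$ and let the flow be smooth and odd.
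Then the second alternative of statement 2 holds.
\end{enumerate}
\end{thm}

We first prove a single step.

\begin{lem}\label{step}
For $Q$ and $\delta$ as above there is a $\Lambda\geq4$ with the following property.
Let $(\mu_t)_{t\in[0,\tau)}$, $\tau>1$, be a Brakke flow in $\Cy(0,\Lambda)$
of height at most $1/\Lambda$.
Suppose \eqref{hypa} or \eqref{hypb} holds with $\hat a=0$ and $r=1$.
Let $t\in[1,2]$ with $t<\tau$. Then
\begin{align}\label{steparea}
\mu_t\big(\Cy(\hat b,1)\big)\leq(Q+\delta)\,\omega_n\qquad\text{whenever }|\hat b|\leq1 .
\end{align}
Under the assumptions of statement 2 or 3 of Theorem \ref{sheetthm},
the flow is moreover smooth near every point of $\{t\}\times\Cy(0,3)$.
In that case $M_t\cap\Cy(0,3)$ is empty or a graph over $\B^n(0,3)$,
with gradient at most $\delta$ and Hessian at most $\Lambda$.
\end{lem}

\begin{proof}
Consider flows $(\mu_t^j)_{t\in[0,\tau_j)}$ satisfying the hypotheses with $\Lambda=j$,
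times $t_j\in[1,2]$ with $t_j<\tau_j$, and points $\hat b_j$ with $|\hat b_j|\leq1$.
It suffices to show that the conclusions hold along a subsequence.
We set $\mu^j_t:=0$ for $t\geq\tau_j$, which preserves \eqref{brakkeineq}.

\emph{Area bounds.} Suppose first that \eqref{hypb} holds.
The function $\varphi:=(1-|x|^2-2nt)_+^3$ satisfies $\PP_S\varphi\leq0$,
so $\mu_t^j(\varphi)\leq(Q+1)\omega_n$.
Hence for each $\sigma\in(0,1)$ there are $t_\sigma,C_\sigma>0$ such that for large $j$
\begin{align}\label{early}
\mu_t^j\big(\Cy(0,\sigma)\big)\leq C_\sigma\qquad\text{for all }t\leq t_\sigma .
\end{align}
Consequently, under either hypothesis and for every sufficiently small $\varrho>0$,
the numbers $\NN^j(0,0,\varrho)$ are bounded as $j\to\infty$.

Given $s>0$ and $R<\infty$, choose such a $\varrho$ with $\varrho^2\leq s$
and $R^2\leq s\log(s/\varrho^2)$.
For large $j$ we can apply Theorem \ref{areathm} with $\alpha=0$ and $r=\varrho$.
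It bounds $\mu_t^j(\Cy(0,R))$ uniformly for $t\in[s,3]$.
So a subsequence converges to a Brakke flow $(\mu_t)_{t\in(0,3)}$ in $\R^{n+k}$
that is supported in $P$. Let $q$ be its multiplicity, as in Lemma \ref{plane}.

\emph{The multiplicity of the limit.} We claim that there is a $t_*\in(0,1)$ with
\begin{align}\label{limitbound}
\mu_t\leq Q\,\Hn|_P\qquad\text{for all }t\geq t_* .
\end{align}
By Lemma \ref{plane} it is enough to find one $t\in(0,1)$ with $q(t)<Q+1$.
Let $\zeta\in C^2_c(\B^n(0,1),[0,1])$, regarded as a function of $x$.

If \eqref{hypb} holds, then \eqref{test} and \eqref{early} give
\begin{align*}
q(t)\int\zeta\,d\hat x\leq(Q+1-\delta)\,\omega_n+C_\zeta t
\end{align*}
for almost every small $t$. Choosing $\int\zeta$ close to $\omega_n$ proves the claim.

Now let \eqref{hypa} hold. For $|\tilde x|\leq1$ we have
$\operatorname{div}_SD(\zeta|\tilde x|^2)\geq2\zeta E-C_\zeta|\tilde x|$.
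So for $s\in(0,1)$, inequality \eqref{test} and the area bounds imply
$\int_s^1\int\zeta E\,d\mu^j_t\,dt\to0$.
With \eqref{jac} and \eqref{areaformula} we conclude
\begin{align*}
\int_s^1q(t)\,dt\int\zeta\,d\hat x
=\lim_{j\to\infty}\int_s^1\!\!\int\zeta J\,d\mu_t^j\,dt
\leq(Q+1-\delta)\,\omega_n .
\end{align*}
Hence $\int_0^1q\leq Q+1-\delta$, and the claim follows again.

\emph{Proof of \eqref{steparea}.}
We may assume $t_j\to t_\infty$ and $\hat b_j\to\hat b$.
Choose a non-negative $\zeta\in C_c^2(\R^n)$ that equals one near the closure of $\B^n(\hat b,1)$
and satisfies $Q\int\zeta<(Q+\delta/2)\,\omega_n$.
For $s\in(t_*,t_\infty)$, \eqref{test} and \eqref{limitbound} give
\begin{align*}
\limsup_{j\to\infty}\mu^j_{t_j}(\zeta)\leq Q\int\zeta\,d\hat x+C(t_\infty-s),
\end{align*}
where $C$ does not depend on $s$. Letting $s\to t_\infty$ proves \eqref{steparea} for large $j$.

\emph{The odd case.} Suppose $Q=2$ and the flows are smooth and odd.
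For almost every $t\in(0,1)$, Theorem \ref{parity} shows that a subsequence of the $M_t^j$
converges mod $2$ to $q(t)$ times $P$.
Their projections to $P$ converge mod $2$ to $P$, so $q(t)$ is odd.
Hence $q=1$ almost everywhere on $(t_*,1)$.
After increasing $t_*$ within $(0,1)$, we have \eqref{limitbound} with $Q$ replaced by $1$.
The same then holds for \eqref{steparea}.

\emph{Regularity.} Under the assumptions of statement 2 or 3
we now have $\mu_{t_*}\leq\Hn|_P$. Set $r_0^2:=(1-t_*)/8$.
The integral of a backward heat kernel over $P$ is at most one, and $\mu_{t_*}^j\to\mu_{t_*}$.
So for large $j$ the hypothesis of Theorem \ref{white}, with $t_1=t_*$ and $t_0=t_j$,
holds at all $x_0\in M^j_{t_j}\cap\Cy(0,6)$ simultaneously.
Here we use that the kernels involved are uniformly bounded and equicontinuous.
Thus the flows are smooth near these points, with curvature at most $C_0/r_0$.
We apply Lemma \ref{multigraph}.
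There is at most one graph, because $\mu^j_{t_j}(\Cy(\hat b_j,1))\leq(1+\delta)\,\omega_n<2\omega_n$.
For large $j$ its gradient is at most $\delta$ and its Hessian is at most $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sheetthm}]
Take $\Lambda$ from Lemma \ref{step}. We may assume $r=1$.
Let $(t,\hat x)\in K$ and let $I$ be the integer part of $t$.
Then $I\geq1$ and $I>t-1>|\hat x-\hat a|$. For $i=0,\dots,I$ set
\begin{align*}
t_i:=\frac iI\,t,\qquad \hat x_i:=\hat a+\frac iI\,(\hat x-\hat a).
\end{align*}
We have $t_{i+1}-t_i\in[1,2]$ and $|\hat x_{i+1}-\hat x_i|\leq1$,
and each $\Cy(\hat x_i,\Lambda)$ lies in $\Cy(0,\rho)$.
Since $Q+\delta\leq Q+1-\delta$, the conclusion \eqref{steparea} of the lemma at $(t_i,\hat x_i)$
implies hypothesis \eqref{hypb} at $(t_{i+1},\hat x_{i+1})$.
So we can apply the lemma $I$ times, and this proves statement 1.

Under the assumptions of 2 or 3, the last application shows that
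at most one point of $\MM$ lies above $(t,\hat x)$.
Near such a point $\MM$ is a smooth graph, with the stated bounds at $(t,\hat x)$.
Hence the set of points of $K$ with non-empty fibre is open.
It is also relatively closed, because $\MM$ is closed and has bounded height.
As $K$ is convex, this set is empty or all of $K$.
For an odd flow no fibre is empty.
\end{proof}

\subsection{Graphs and almost graphical initial data}\label{graphs}
The first consequence is a parabolic counterpart of Savin's theorem \cite{savin} for smooth solutions.
Example \ref{helix} shows that the height has to be small compared to $R$ when $k\geq2$.

\begin{cor}\label{graphcor}
There are $\epsilon_0$ and $C$, depending only on $n$ and $k$, with the following property.
Let the graphs of $u:[-R^2,0)\times\B^n(0,R)\to\R^k$ form a smooth flow, with $|u|\leq\epsilon_0R$. Then
\begin{align*}
|Du|\leq\tfrac12\quad\text{and}\quad|D^2u|\leq C/R
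\qquad\text{on }[-R^2/2,0)\times\B^n(0,R/2).
\end{align*}
In particular, an ancient flow of entire graphs that satisfies this height bound
for a sequence $R\to\infty$ is a static plane.
\end{cor}

\begin{proof}
Here $N\equiv1$. After a shift in time, use Theorem \ref{sheetthm} with
$Q=1$, $\delta=\frac12$, $\hat a=0$, $\rho=R$, $r=R/(2\Lambda)$ and $\epsilon_0=1/(2\Lambda^2)$.
For the last claim let $R\to\infty$, which gives $D^2u=0$.
\end{proof}

The second consequence makes assumptions at the initial time only.

\begin{cor}\label{initialcor}
There is a $\kappa=\kappa(n,k)>0$, and for each $\delta\in(0,1)$ a $\Lambda_0=\Lambda_0(n,k,\delta)$,
with the following property.
Let $\gamma>0$ and let $(M_t)_{t\in[0,\tau)}$ be a smooth flow in $\B^n(0,2)\times\B^k(0,2)$
with $|\tilde x|\leq\gamma$ on $M_0$.
Suppose there is a ball $\B^n(\hat a,r)\subset\B^n(0,1)$ with $r\geq\Lambda_0\gamma$,
over which $M_0$ is a graph of area at most $(3-\delta)\,\omega_nr^n$.
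Then
\begin{align*}
M_t\cap\big(\B^n(0,1)\times\B^k(0,1)\big)
\end{align*}
is a graph over $\B^n(0,1)$ for all $t$ with $\Lambda_0\gamma\leq t<\min\{\kappa,\tau\}$.
\end{cor}

\begin{proof}
Let $\Lambda$ be the constant of Theorem \ref{sheetthm} for $Q=2$,
with $\min\{\delta/2,l_0\}$ in place of $\delta$. Set
\begin{align*}
r_1:=2\Lambda\gamma,\qquad T:=4r_1,\qquad Z:=\B^n(0,\tfrac74)\times\B^k(0,\tfrac74).
\end{align*}
We have $\gamma\leq1/\Lambda_0$, so $\gamma$ and $r_1/r$ are as small as we wish if $\Lambda_0$ is large.
We may also assume $2T\leq\Lambda_0\gamma<\tau$.

By Lemma \ref{heightlem} with $p=\gamma^{-1/2}$, we have $|\tilde x|\leq2\gamma$
on $M_t\cap Z$ for all $t\leq2T$.
So $(M_t\cap Z)_{t\in[0,2T)}$ is an odd smooth flow in $\Cy(0,\frac74)$ of height at most $2\gamma$.
Averaging over the centres $\hat b\in\B^n(\hat a,r-r_1)$, we find one with
\begin{align*}
\mu_0\big(\Cy(\hat b,r_1)\big)\leq(3-\delta)\Big(1-\frac{r_1}r\Big)^{-n}\omega_nr_1^n
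\leq\Big(3-\frac\delta2\Big)\omega_nr_1^n .
\end{align*}
We apply statement 3 of Theorem \ref{sheetthm} with this ball.
The set $K$ contains $\{T\}\times\B^n(0,\frac32)$.
So over $\B^n(0,\frac32)$ the set $M_T\cap Z$ is a graph with gradient at most $l_0$.

Lemma \ref{heightlem} with a large fixed $p$ yields a $\kappa\in(0,l_0/16]$
such that $|\tilde x|<\frac18$ on $M_t\cap Z$ for all $t<\kappa$.
Now use Theorem \ref{pseudo} with $\varrho=\frac14$ and initial time $T$,
at every point of $M_T\cap Z$ above $\B^n(0,1)$. This gives the claim.
\end{proof}

\appendix
\section{Appendix}
The following height bound was used in Corollary \ref{initialcor}.

\begin{seclem}\label{heightlem}
Let $(M_t)_{t\in[0,\tau)}$ be a smooth flow in $\B^n(0,2)\times\B^k(0,2)$
with $|\tilde x|\leq\gamma$ on $M_0$.
Then for all $p>0$, $t\in[0,\tau)$ and $z\in M_t$ with $|\hat z|,|\tilde z|<\frac74$
\begin{align*}
|\tilde z|\leq\gamma+2\exp\Big(-\frac p{16}+(p^2+2np)\,t\Big).
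\end{align*}
\end{seclem}

\begin{proof}
On the ball $B:=\B^{n+k}(z,\frac14)$ consider
\begin{align*}
h(s,x):=2\exp\Big(p|x-z|^2-\frac p{16}+(p^2+2np)\,s\Big).
\end{align*}
There $\operatorname{div}_SDh\leq(p^2/4+2np)\,h$, so $\PP_Sh\geq0$.
Since $|\tilde x|$ is convex, the function $\phi:=(|\tilde x|-\gamma-h)_+^3$
satisfies $\PP_S\phi\leq0$ in $B$.
It vanishes near $\partial B$, because $h\geq2>|\tilde x|$ on $\partial B$, and we extend it by zero.
As $\mu_0(\phi)=0$, \eqref{test} gives $\mu_t(\phi)=0$. In particular $\phi(t,z)=0$.
\end{proof}

\end{document}
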